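\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\xR}{\mathbf{R}}
\newcommand{\xZ}{\mathbf{Z}}
\newcommand{\mez}{\frac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\numberwithin{equation}{section}

\title{Strichartz estimates for water waves by a commutator method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two Strichartz estimates of Alazard, Burq and Zuily for two dimensional water waves with surface tension. Both follow from one dispersion estimate, obtained by commuting the equation with the position and with a modified group velocity. The proof uses no parametrix, no stationary phase and no paracomposition. It gives the estimate without loss for $s>4$, instead of $s>11/2$.
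\end{abstract}

\maketitle

\section{Introduction}

A two dimensional perfect fluid occupies at time $t$ a region $\Omega_t$, bounded from above by a graph $\{y=\eta(t,x)\}$ and from below by a fixed, possibly empty, bottom. Its velocity is the gradient of a harmonic function $\phi$ with vanishing normal derivative on the bottom. Let $\psi$ be the trace of $\phi$ on the free surface, and let
$$
G(\eta)\psi=(\partial_y\phi-\eta_x\partial_x\phi)\big|_{y=\eta},\qquad
H(\eta)=\partial_x\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)
$$
be the Dirichlet-Neumann operator and the curvature. Under gravity $g>0$ and surface tension, the motion is governed by
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\partial_t\eta=G(\eta)\psi,\\
&\partial_t\psi=-g\eta+H(\eta)-\mez\psi_x^2+\mez\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2}.
\end{aligned}
\right.
\end{equation}

\subsection{Assumptions}
Let $I=[0,T]$. As in \cite{ABZ1,ABZ2}, we suppose that $\Omega_t$ is the part of a fixed connected open set $\mathcal O\subset\xR^2$ lying below the graph, and that for some $h_0>0$,
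\begin{equation}\label{strip}
\{(x,y):\ \eta(t,x)-h_0\le y\le\eta(t,x)\}\subset\mathcal O\qquad(t\in I).
\end{equation}
The bottom may be arbitrarily rough, $G(\eta)$ being defined variationally as in \cite[\S2]{ABZ1}. By a \emph{solution of regularity $s$} we mean a solution of \eqref{system} which satisfies \eqref{strip} and
$$
(\eta,\psi)\in C^0\big(I,H^{s+\mez}(\xR)\times H^s(\xR)\big).
$$
For $s>5/2$, such solutions are constructed locally in time in \cite{ABZ1}.

\subsection{Main results}
Our purpose is to give a simple proof of the following two theorems.

\begin{theo}\label{theo:main}
Every solution of regularity $s>5/2$ satisfies
$$
(\eta,\psi)\in L^4\big(I,W^{s+\frac14,\infty}(\xR)\times W^{s-\frac14,\infty}(\xR)\big).
$$
\end{theo}

\begin{theo}\label{theo:classic}
Let $2\le q<+\infty$ and $\frac2p+\frac1q=\mez$. Every solution of regularity $s>4$ satisfies
$$
(\eta,\psi)\in L^p\big(I,W^{s+\frac38+\frac1{4q},q}(\xR)\times W^{s-\frac18+\frac1{4q},q}(\xR)\big).
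$$
\end{theo}

\begin{rema}
$(i)$ These are the main theorems of Alazard-Burq-Zuily \cite{ABZ2}, where the second one is proved for $s>11/2$. The estimate with loss was first obtained, for $s\ge15$, by Christianson-Hur-Staffilani \cite{CHS}.

$(ii)$ We also recover the end point estimate of \cite{ABZ2} in Besov spaces; see Proposition~\ref{pstrong}.

$(iii)$ The proof in \cite{ABZ2} uses Alinhac's paracomposition and then two WKB parametrices, one for each theorem. Later work concerns rougher solutions or higher dimensions, and relies either on WKB parametrices (de Poyferr\'e-Nguyen \cite{PN}, Nguyen \cite{Ng1}) or on phase space parametrices of Koch-Tataru type (Nguyen \cite{Ng2}, Ai \cite{Ai2}). In particular, it is noted in \cite{Ng2} that Theorem~\ref{theo:main} can be deduced from paracomposition and the dispersion theorem of \cite{KT}. In the capillary case these later arguments work, at frequency $\lambda$, on times of order $\lambda^{-1/2}$ or shorter. We know of no proof of the estimate without loss other than the original one.

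$(iv)$ We use no result of \cite{ABZ2}, and we quote no dispersive estimate. Besides textbook Fourier analysis, we need only the facts from the Cauchy theory of \cite{ABZ1} stated in Propositions~\ref{DN} and~\ref{sym}. They are also the starting point of \cite{ABZ2}.
\end{rema}

\subsection{Strategy of the proofs}
We first bring the symmetrized equation of \cite{ABZ1} down from $H^s$ to $L^2$. At this level paraproducts may be replaced by products, and a unitary change of variables to arc length leads to the operator
\begin{equation}\label{L}
L_W=\partial_t+W\partial_x+\tfrac12W_x+ia(D),\qquad a(\xi)=\jap\xi^{3/2}=(1+\xi^2)^{3/4},\quad D=-i\partial_x .
\end{equation}
Here we follow Alazard-Baldi-Han-Kwan \cite{ABH}, who treat smooth periodic waves. A direct comparison of two kernels shows that this reduction works as soon as $s>5/2$.

The difficulty is the transport term. Its commutator with the group velocity $a'(D)$ has order $1/2$, which is why the time $\lambda^{-1/2}$ appears. We use instead the \emph{modified velocity}
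$$
Q=a'(D)+\tfrac12W .
$$
For this operator the terms of order $1/2$ cancel, and one finds
\begin{equation}\label{heis}
[L_W,x]=Q+\tfrac12W,\qquad [L_W,Q]=\tfrac12(W_t+WW_x)+R,
\end{equation}
with $R$ of order $-1$. Thus, up to $R$, the pair $(x,Q)$ solves an ordinary differential equation whose Lipschitz constant does not involve the frequency. Gronwall's lemma then shows that a wave packet stays close to a trajectory of this equation. We cut a frequency localized Dirac mass into packets, check that their trajectories separate, and add the absolute values. This is the dispersion estimate. The two theorems differ only in the frequency at which $W$ is truncated before it is applied.

Several of these ideas have a history. Dispersion is proved by counting packets, of a size adapted to the elapsed time, in Koch-Tataru \cite{KT}. The control of a packet through position and momentum operators centered on a trajectory is classical; see Hepp \cite{Hepp} and \cite{KT}. The cancellation behind $Q$ appears in other forms: as an integration by parts along characteristics in \cite[\S5]{ABZ2}, and as a conjugation by an operator of type $(\mez,\mez)$ in Alazard-Baldi \cite{AB}; compare also Ai \cite{Ai1} for gravity waves. Truncating coefficients and summing over short intervals goes back to \cite{Sm,BaCh,BGT}. Our contribution is to use $Q$ as a commuting field, and to observe that two commutations suffice.

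\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2(\xR)$. Fix an even real function $\varphi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Set $\Delta_0=\varphi(D)$ and $\Delta_j=\varphi(2^{-j}D)-\varphi(2^{1-j}D)$ for $j\ge1$. The norm of $f$ in the Besov space $B^\nu_{q,2}$ is the $\ell^2$ norm of $2^{j\nu}\|\Delta_jf\|_{L^q}$. For $\rho>0$ not an integer, $W^{\rho,\infty}$ is the H\"older space.

\subsection{Paradifferential calculus}
A symbol $b(x,\xi)$ belongs to $\Gamma^m_\rho$ if $\|\partial_\xi^kb(\cdot,\xi)\|_{W^{\rho,\infty}}\le C_k|\xi|^{m-k}$ for all $k$ and all $|\xi|\ge1/2$. We denote by $T_b$ the associated paradifferential operator. An operator has order $m$ if it maps $H^\nu$ to $H^{\nu-m}$ for all real $\nu$. The following facts are standard; see \cite{Me} and \cite[Chapter 2]{BCD}.
\begin{enumerate}
\item[(P1)] If $b\in\Gamma^m_0$, then $T_b$ has order $m$. If $b=b_0(x)|\xi|^m$ with $b_0\in L^\infty$, then $T_b$ also maps $B^\nu_{\infty,2}$ to $B^{\nu-m}_{\infty,2}$ for all real $\nu$.
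\item[(P2)] Let $b\in\Gamma^m_\rho$ and $d\in\Gamma^{m'}_\rho$. Up to an operator of order $m+m'-\rho$, the product $T_bT_d$ equals $T_{bd}$ if $0<\rho\le1$, and $T_{bd-i\partial_\xi b\,\partial_xd}$ if $1<\rho\le2$.
\item[(P3)] If $b=b(x)\in W^{\rho,\infty}$ and $0<\nu<\rho$, then $b-T_b$ maps $L^2$ to $H^\nu$ and $H^{-\nu}$ to $L^2$.
\end{enumerate}
The operator norms are controlled by finitely many semi-norms of the symbols. Once the reduction to \eqref{L} is done, the following elementary lemma replaces this calculus.

\begin{lemm}\label{comm}
Let $0\le\nu\le1$. Let $b$ be a smooth function, with values in a Hilbert space, such that $|b(\xi)|\le\jap\xi^{1-\nu}$ and $|b'(\xi)|\le\jap\xi^{-\nu}$. If $f$ is bounded and $\widehat{f'}\in L^1$, then
$$
\|[b(D),f]w\|\les\|\widehat{f'}\|_{L^1}\|w\|_{H^{-\nu}}.
$$
\end{lemm}

\begin{proof}
From the formula
\begin{equation}\label{super}
f(x)=f(0)+\frac1{2\pi}\int\frac{e^{ix\zeta}-1}{i\zeta}\,\widehat{f'}(\zeta)\,d\zeta
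\end{equation}
we get
$$
[b(D),f]w=\frac1{2\pi i}\int\widehat{f'}(\zeta)\,e^{ix\zeta}\,\frac{b(D+\zeta)-b(D)}{\zeta}\,w\,d\zeta .
$$
The quotient $(b(\xi+\zeta)-b(\xi))/\zeta$ is $O(\jap\xi^{-\nu})$. This follows from the bound on $b'$ if $|\zeta|\le\jap\xi/2$, and from the bound on $b$ otherwise.
\end{proof}

\subsection{The Dirichlet-Neumann operator}
Set
\begin{equation}\label{BV}
J=\sqrt{1+\eta_x^2},\qquad \fB=\frac{\eta_x\psi_x+G(\eta)\psi}{J^2},\qquad
V=\psi_x-\fB\eta_x=\frac{\psi_x-\eta_xG(\eta)\psi}{J^2}.
\end{equation}

\begin{prop}[{\cite[\S\S2.2--2.3]{ABZ1}}; see also \cite{La}]\label{DN}
Let $s>5/2$ and let $\eta\in H^{s+\mez}$ satisfy \eqref{strip}. For $1\le\sigma\le s$, the operator $G(\eta)$ maps $H^\sigma$ to $H^{\sigma-1}$, with norm controlled by $h_0$ and $\|\eta\|_{H^{s+1/2}}$. For $\psi\in H^s$, the map $\eta\mapsto G(\eta)\psi\in H^{s-1}$ is differentiable near $\eta$ in $H^{s+\mez}$, with differential
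$\dot\eta\mapsto-G(\eta)(\fB\dot\eta)-\partial_x(V\dot\eta)$.
\end{prop}

From now on $(\eta,\psi)$ is a solution of regularity $s>5/2$. We abbreviate $L^p(I,X)$ to $L^pX$, and bounds on symbols and operators are uniform in $t\in I$. We have
\begin{equation}\label{reg}
\eta_t,\ \fB,\ V\in L^\infty H^{s-1},\qquad \psi_t\in L^\infty H^{s-\frac32},\qquad \eta_{tt}\in L^\infty H^{s-\frac52}.
\end{equation}
Only the last claim needs a comment. The differential above is bounded from $H^{s-3/2}$ to $H^{s-5/2}$. For $t'$ close to $t$, the segment from $\eta(t')$ to $\eta(t)$ satisfies \eqref{strip} with $h_0/2$. Integrating along it, we get
$$
\|\eta_t(t)-\eta_t(t')\|_{H^{s-5/2}}\les\|\eta(t)-\eta(t')\|_{H^{s-3/2}}+\|\psi(t)-\psi(t')\|_{H^{s-3/2}}\les|t-t'|.
$$
We also fix $\varrho\in(3/2,2)$ with $\varrho<s-1$. By Sobolev embedding, $J\in L^\infty W^{\varrho,\infty}$, $V\in L^\infty W^{\varrho-\mez,\infty}$, and $J_t$ is bounded.

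\subsection{Symmetrization}
Set
$$
c=J^{-3/2},\qquad \gamma_1=c\,|\xi|^{3/2},\qquad \gamma=\gamma_1-\tfrac i2\partial_x\partial_\xi\gamma_1,\qquad U=\psi-T_\fB\eta .
$$

\begin{prop}[{\cite[Corollary 4.9]{ABZ1}}, in dimension one]\label{sym}
There are symbols $\fp,\fq$ such that $T_\fp$ and $T_\fq$ preserve real valued functions, and $\Phi=T_\fp\eta+iT_\fq U\in L^\infty H^s$ satisfies
$$
(\partial_t+T_V\partial_x+iT_\gamma)\Phi\in L^\infty H^s .
$$
Moreover $\fp=\fp_1|\xi|^{1/2}$ modulo $\Gamma^{-1/2}_0$, and $\fp_1$, $\fq$ are smooth positive functions of $\eta_x$.
\end{prop}

\section{Reductions}

\subsection{Change of variables}
We use arc length, with a convenient moving origin:
$$
\chi(t,x)=\int_0^xJ(t,y)\,dy+\int_0^t\frac{\eta_x\eta_t}{J}(t',0)\,dt',\qquad \kappa(t,\cdot)=\chi(t,\cdot)^{-1}.
$$
At each time the operator $\cC v=J^{1/2}\,v\circ\chi$ is unitary on $L^2$. Define
\begin{equation}\label{defv}
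b=(|\xi|/J)^s,\qquad u=T_b\Phi,\qquad v=\cC^{-1}u,\qquad W=(\chi_t+VJ)\circ\kappa .
\end{equation}

\begin{prop}\label{reduc}
Both $v$ and $L_Wv$ belong to $L^\infty L^2$.
\end{prop}

We need one lemma, proved in the appendix.

\begin{lemm}\label{kernel}
The operator $\cC|D|^{3/2}-c^{1/2}|D|^{3/2}c^{1/2}\cC$, defined on $C_0^\infty(\xR)$, is bounded for the $L^2$ norm.
\end{lemm}

\begin{proof}[Proof of Proposition~\ref{reduc}]
\emph{Step 1: from $H^s$ to $L^2$.} Since $b$ is a power of $\gamma_1$, their Poisson bracket vanishes. Hence $[T_b,T_{\gamma_1}]$ has order $s$, by (P2) with $\rho=3/2$. So do $[T_b,T_{\gamma-\gamma_1}]$ and $[T_b,T_V\partial_x]$, by (P2) with $\rho=1/2$ and $\rho=1$, and so does $T_{\partial_tb}$. Thus $u$ and $(\partial_t+T_V\partial_x+iT_\gamma)u$ belong to $L^\infty L^2$.

\emph{Step 2: removing the paraproducts.} Put $d=c^{1/2}$. By (P2) with $\rho=3/2$, the operator $T_d|D|^{3/2}T_d-T_\gamma$ has order $0$. By (P3), the operators $(V-T_V)\partial_x$ and
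$$
d|D|^{3/2}d-T_d|D|^{3/2}T_d=(d-T_d)|D|^{3/2}d+T_d|D|^{3/2}(d-T_d)
$$
are bounded on $L^2$. Therefore
$$
\widetilde Lu\in L^\infty L^2,\qquad\text{where}\quad \widetilde L=\partial_t+V\partial_x+\tfrac12V_x+i\,d|D|^{3/2}d .
$$

\emph{Step 3: changing variables.} Let $w\in C_0^\infty((0,T)\times\xR)$. Since $J\,W_x\circ\chi=J_t+(VJ)_x$, the chain rule gives
$$
(\partial_t+V\partial_x+\tfrac12V_x)\,\cC w=\cC\,(\partial_t+W\partial_x+\tfrac12W_x)w .
$$
As $a(\xi)-|\xi|^{3/2}$ is bounded, Lemma~\ref{kernel} yields $\|\widetilde L\cC w-\cC L_Ww\|\les\|w\|$. The function $\cC w$ is Lipschitz, compactly supported and in $L^\infty H^{3/2}$, so it is an admissible test function. Hence
$$
\int_I(v,L_Ww)\,dt=\int_I(u,\cC L_Ww)\,dt=-\int_I(\widetilde Lu,\cC w)\,dt+O(\|w\|_{L^1L^2})=O(\|w\|_{L^1L^2}).
$$
Since $L_W$ is formally skew-adjoint, this proves the proposition.
\end{proof}

\subsection{Regularity of $W$}
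The function $W$ need not decay at infinity. For $r\ge0$ we therefore use the space $E^r$ with norm
$$
\|f\|_{E^r}=\|f\|_{L^2+L^\infty}+\|f'\|_{H^{r-1}} .
$$
When $r>3/2$, this norm controls $\|f\|_{W^{1,\infty}}$ and $\|\widehat{f'}\|_{L^1}$.

\begin{lemm}\label{regW}
We have $W\in L^\infty E^{s-1}$ and $W_t\in L^\infty E^{s-\frac52}$.
\end{lemm}

\begin{proof}
Let $\widetilde W=\chi_t+VJ$. From $J_t=\partial_x(\eta_x\eta_t/J)-H(\eta)\eta_t$ and \eqref{BV} we get
$$
\chi_t=\frac{\eta_x\eta_t}J-\int_0^xH(\eta)\eta_t\,dy,\qquad
\widetilde W=\frac{\psi_x}J-\int_0^xH(\eta)\eta_t\,dy .
$$
The integrand is bounded in $L^1\cap H^{s-3/2}$, so $\chi_t$ and $\widetilde W$ belong to $L^\infty E^{s-1}$. By \eqref{reg}, we have $\partial_t(\psi_x/J)\in L^\infty H^{s-5/2}$ and
$$
\partial_t\big(H(\eta)\eta_t\big)=\big(H(\eta)\eta_{tt}-J^{-3}\eta_{tx}^2\big)+\partial_x\big(J^{-3}\eta_{tx}\eta_t\big).
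$$
This identity holds in $L^\infty H^{s-3}$, and may be integrated over $[0,x]$ because $s-3>-1/2$. On its right, the first bracket is bounded in $L^1\cap H^{s-5/2}$ and the second in $H^{s-2}\subset L^\infty$. Hence $\widetilde W_t\in L^\infty E^{s-5/2}$. Now
$$
W=\widetilde W\circ\kappa,\qquad W_t=\big(\widetilde W_t-J^{-1}\chi_t\widetilde W_x\big)\circ\kappa,\qquad J^{-1}\chi_t\widetilde W_x\in L^\infty H^{s-2}.
$$
It remains to see that composition with $\kappa$ preserves $E^r$ for $0\le r\le s-1$. It preserves $H^k$ for integers $0\le k<s$ by the chain rule, and $H^{-1}$ by duality. By interpolation it preserves $H^{r-1}$, and we conclude with $(f\circ\kappa)'=(f'/J)\circ\kappa$.
\end{proof}

\subsection{Symbol smoothing}
Let $\lambda=2^j$ with $j\ge1$. We set $v_j=\Delta_jv$ and $W_j=\varphi(D/M)W$, with one of two choices of parameters:
\begin{equation}\label{cases}
\begin{array}{lllll}
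\text{(A)}& s>5/2:\quad& M=\lambda^{4/7},\quad& K=\lambda^{6/7},\quad& r=s-1;\\[2pt]
\text{(B)}& s>4:& M=\lambda,& K=1,& r=s-5/2.
\end{array}
\end{equation}
In both cases $r>3/2$, $1\le K\le\lambda$ and $\lambda/M=K^{1/2}$.

\begin{lemm}\label{smooth}
Uniformly in $j$ and for almost every $t$,
$$
\|W_j\|_{E^r}\les1,\qquad \|W_j\|_{E^{r+3/2}}+\|\partial_tW_j\|_{E^r}\les K .
$$
Moreover the numbers $\eps_j(t)=\|v_j(t)\|+K^{-1/2}\|L_{W_j}v_j(t)\|$ satisfy $\sum_j\eps_j(t)^2\les1$.
\end{lemm}

\begin{proof}
The operator $\varphi(D/M)$ has norm $O(1)$ on $E^\nu$, and norm $O(M^{3/2})$ from $E^\nu$ to $E^{\nu+3/2}$. So the first claim follows from Lemma~\ref{regW}. Next, $f=L_Wv-\mez W_xv$ belongs to $L^\infty L^2$, and
$$
L_{W_j}v_j=\Delta_jf+[W,\Delta_j]\partial_xv+(W_j-W)\partial_xv_j+\tfrac12(\partial_xW_j)v_j .
$$
The commutators are square summable in $L^2$, by Lemma~\ref{comm} with $\nu=1$ applied to the $\ell^2$-valued multiplier $(\Delta_j)_j$. Since $\|W_j-W\|_{L^\infty}\les M^{-1}$, the last two terms have norm $O(K^{1/2}\|v_j\|)$.
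\end{proof}

\section{The dispersion estimate}

Fix $r>3/2$ and $C_0>0$, and let $1\le K\le\lambda$. Until \S\ref{glue}, $W$ denotes any real function on $I\times\xR$ such that, for almost every $t$,
\begin{equation}\label{hyp}
\|W\|_{E^r}\le C_0,\qquad \|W\|_{E^{r+3/2}}+\|W_t\|_{E^r}\le C_0K .
\end{equation}
We assume that $W$ and $W_t$ are bounded together with all their $x$-derivatives, as is the case for $W_j$; these bounds do not enter the estimates. We write $L=L_W$. Since $L-\partial_t$ is skew-adjoint, the energy method provides a unitary propagator $S(t,t')$ for $Lu=0$, which preserves the Schwartz class. Finally let $P=\beta(D/\lambda)$, where $\beta$ is smooth, real, and supported either in $[1/4,4]$ or in $[-4,-1/4]$.

\begin{theo}\label{DISP}
There are $\delta\in(0,1)$ and $C>0$, depending only on $r,C_0,\beta$, such that
$$
\|PS(t,t')P\|_{L^1\to L^\infty}\le C\lambda^{1/4}|t-t'|^{-1/2}\qquad\text{for }0<|t-t'|\le\delta K^{-1/2}.
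$$
\end{theo}

Taking adjoints and translating time, we may assume that $t'=0<t=\tau$. Set
$$
\hbar=\lambda^{-1/2},\qquad \ell=(\hbar\tau)^{1/2}\le1 .
$$
The length $\ell$ will be the width of the packets, and the bound to be proved is $C/\ell$. Bernstein's inequality gives the bound $C\lambda$, so we may assume that $\lambda\ell\ge16$.

\subsection{The modified velocity}
Let
$$
\Lambda=a'(D),\qquad Q=\Lambda+\tfrac12W,\qquad A=\tfrac12(W_t+WW_x).
$$
Since $\|\partial_x(WW_x)\|_{H^1}\les\|W\|_{W^{1,\infty}}\|W_x\|_{H^2}\les K$, we have
\begin{equation}\label{estA}
\|A\|_{W^{1,\infty}}+\|\widehat{A_x}\|_{L^1}\les K .
\end{equation}
The first identity in \eqref{heis} follows from $[ia(D),x]=\Lambda$. The second one is the key to the proof.

\begin{lemm}\label{key}
We have $[L,Q]=A+R$, where
$$
\|R\|_{H^{-1}\to L^2}+\|R\|_{H^{-1/2}\to H^{1/2}}\les K .
$$
\end{lemm}

\begin{proof}
The identity holds with $R=[W\partial_x+\mez W_x,a'(D)]+\frac i2[a(D),W]$. This expression is linear in $W$ and vanishes when $W$ is constant. Inserting \eqref{super}, we find
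$$
Rw=\frac1{2\pi}\int\widehat{W_x}(\zeta)\,e^{ix\zeta}\,k(D,\zeta)w\,d\zeta,\qquad
k(\xi,\zeta)=\frac1\zeta\int_\xi^{\xi+\zeta}\Big(\mez a'(\theta)-\bar\xi a''(\theta)\Big)d\theta,
$$
where $\bar\xi=\xi+\zeta/2$. Now $\mez a'(\theta)-\theta a''(\theta)=-\frac34\theta\jap\theta^{-5/2}$, and $\theta-\bar\xi$ has mean zero on the interval of integration. Therefore
$$
k(\xi,\zeta)=\frac1\zeta\int_\xi^{\xi+\zeta}\Big(-\frac34\theta\jap\theta^{-5/2}+(\theta-\bar\xi)\big(a''(\theta)-a''(\bar\xi)\big)\Big)d\theta .
$$
If $|\zeta|\le\jap\xi/2$, this gives $|k|\les\jap\zeta^2\jap\xi^{-3/2}$. Otherwise $\jap\xi+\jap{\xi+\zeta}\les|\zeta|$, and the first formula gives $|k|\les|\zeta|^{1/2}$. In both cases
$$
|k(\xi,\zeta)|\les\jap\zeta^{3/2}\big(\jap\xi+\jap{\xi+\zeta}\big)^{-1}.
$$
This proves the lemma, because $\int\jap\zeta^{3/2}|\widehat{W_x}|\,d\zeta\les\|W\|_{E^{r+3/2}}\les K$.
\end{proof}

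\subsection{Packets and trajectories}
Fix $y\in\xR$. Choose $\vartheta\in C_0^\infty(-1,1)$ with $\sum_{n\in\xZ}\vartheta(\cdot-n)=1$. The frequency localized Dirac mass at $y$ splits as
\begin{equation}\label{split}
P\delta_y=\ell^{-1/2}\sum_nw_n,\qquad \widehat{w_n}(\xi)=\ell^{1/2}e^{-iy\xi}\beta(\xi/\lambda)\,\vartheta(\ell\xi-n).
\end{equation}
We keep only the nonzero terms. For these, the numbers $n$ have the same sign and $\lambda/8\le|n|/\ell\le5\lambda$. Following \eqref{heis}, we attach to $w_n$ the solution $(X_n,\omega_n)$ of
\begin{equation}\label{ode}
\left\{
\begin{aligned}
\dot X&=\omega+\tfrac12W(t,X),& X(0)&=y,\\
\dot\omega&=A(t,X),& \omega(0)&=a'(n/\ell)+\tfrac12W(0,y).
\end{aligned}
\right.
\end{equation}
By \eqref{estA}, on $[0,\tau]$ we have $|\omega_n|\les\lambda^{1/2}+K\tau\les\lambda^{1/2}$.

\begin{lemm}\label{separ}
If $\delta$ is small enough, then $|X_n(\tau)-X_{n'}(\tau)|\gtrsim\ell\,|n-n'|$.
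\end{lemm}

\begin{proof}
Let $z=X_n-X_{n'}$ and $\sigma=\omega_n(0)-\omega_{n'}(0)$. Since $a''(\xi)\ge\frac34\jap\xi^{-1/2}$, we have $\tau|\sigma|\gtrsim\tau\hbar|n-n'|/\ell=\ell|n-n'|$. Integrating \eqref{ode}, we obtain for $0\le t\le\tau$ and $\delta$ small
$$
|z(t)-t\sigma|\le C(\tau+K\tau^2)\sup_{[0,\tau]}|z|\le\frac14\sup_{[0,\tau]}|z| .
$$
It follows that $\sup|z|\le\frac43\tau|\sigma|$, and then that $|z(\tau)|\ge\frac23\tau|\sigma|$.
\end{proof}

\subsection{Energy estimates for one packet}
We fix $n$ and drop it from the notation. In this subsection and the next one, $u(t)=S(t,0)w_n$ and
$$
Y=x-X(t),\qquad Z=Q-\omega(t)=\Lambda-m,\qquad m=\omega(t)-\tfrac12W .
$$
The operators $Y$ and $Z$ are symmetric, $[Y,Z]=ia''(D)$, and $\|m\|_{W^{1,\infty}}\les\hbar^{-1}$.

\begin{lemm}\label{negative}
On $[0,\tau]$ we have $\|u\|\les1$, $\ \|u\|_{H^{-1}}\les\hbar^2$ and $\|u\|_{H^{-1/2}}+\|Zu\|_{H^{-1}}\les\hbar$.
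\end{lemm}

\begin{proof}
We have $\|W_{xx}\|^2\le\|W_x\|\|W_{xxx}\|\les K$. Hence $[\partial_x,L]=W_x\partial_x+\mez W_{xx}$ has norm $O(K^{1/2})$ from $H^1$ to $L^2$. As $K^{1/2}\tau\le1$, Gronwall's lemma shows that $S(t,t')$ is uniformly bounded on $H^1$ for $t,t'\in[0,\tau]$. By duality it is bounded on $H^{-1}$. Since $\|w_n\|\les1$ and $\|w_n\|_{H^{-1}}\les\hbar^2$, the bounds on $u$ follow, the last one by interpolation. Finally $\|Zu\|_{H^{-1}}\les\|u\|_{H^{-1/2}}+\hbar^{-1}\|u\|_{H^{-1}}$.
\end{proof}

\begin{prop}\label{moments}
On $[0,\tau]$ we have $\|Y^2u\|\les\ell^2$, $\ \|YZu\|\les\hbar$ and $\|Zu\|\les\hbar/\ell$.
\end{prop}

\begin{proof}
We shall prove that the energy
$$
\mathcal E(t)=\tau^{-1}\|Y^2u\|+\tau\|Z^2u\|+\hbar
$$
controls $\|YZu\|$ and remains $O(\hbar)$. This suffices, since $\|Zu\|^2\le\|u\|\|Z^2u\|$.

\emph{Step 1: the mixed term.} We have $[Y^2,Z]=2iYa''(D)+a'''(D)$. By Lemma~\ref{negative},
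\begin{align*}
\|YZu\|^2&=(Y^2u,Z^2u)+(2ia''(D)u,YZu)+(a'''(D)u,Zu)\\
&\les\mathcal E^2+\hbar\|YZu\|+\|u\|_{H^{-1/2}}\|Zu\|_{H^{-1}}\les\mathcal E^2+\mathcal E\|YZu\| .
\end{align*}
Thus $\|YZu\|\les\mathcal E$.

\emph{Step 2: growth of the energy.} Set $\alpha=\mez(W(t,x)-W(t,X))$ and $\alpha_1=A(t,x)-A(t,X)$, so that $|\alpha|\les|Y|$ and $|\alpha_1|\les K|Y|$. By \eqref{heis} and \eqref{ode}, we have $[L,Y]=Z+\alpha$ and $[L,Z]=\alpha_1+R$. Consequently
$$
[L,Y^2]=2YZ+2\alpha Y-ia''(D),\qquad [L,Z^2]=2\alpha_1Z+[\Lambda,A]+RZ+ZR .
$$
Lemmas~\ref{comm}, \ref{key} and \ref{negative}, together with \eqref{estA}, give
$$
\|[\Lambda,A]u\|+\|RZu\|+\|ZRu\|\les K\big(\|u\|_{H^{-1/2}}+\|Zu\|_{H^{-1}}+\hbar^{-1}\|u\|_{H^{-1}}\big)\les K\hbar .
$$
Since $Lu=0$ and $\tau\le1$, we obtain $\|LY^2u\|\les\mathcal E$ and $\|LZ^2u\|\les K\mathcal E$. The $L^2$ energy inequality for $L$ now reads
$$
\mathcal E(t)\le\mathcal E(0)+C(\tau^{-1}+K\tau)\int_0^t\mathcal E(t')\,dt' .
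$$
As $K\tau^2\le1$, Gronwall's lemma gives $\mathcal E(t)\les\mathcal E(0)$ on $[0,\tau]$.

\emph{Step 3: the initial energy.} At $t=0$ we have $Z=Z_0+\alpha$ with $Z_0=a'(D)-a'(n/\ell)$. On the support of $\widehat{w_n}$, the symbol of $Z_0$ is $O(\hbar/\ell)$ and its derivative is $O(\hbar)$. So \eqref{split} and Plancherel's theorem give
$$
\|Y^2w_n\|\les\ell^2=\hbar\tau,\qquad \|YZ_0w_n\|\les\hbar,\qquad \|Z_0^2w_n\|\les\hbar^2/\ell^2=\hbar/\tau .
$$
Moreover $Z^2=Z_0^2+2\alpha Z_0+\alpha^2+[\Lambda,\alpha]$, and $\|[\Lambda,\alpha]w_n\|\les\hbar$ by Lemma~\ref{comm}. Hence $\|Z^2w_n\|\les\hbar/\tau$ and $\mathcal E(0)\les\hbar$.
\end{proof}

\subsection{End of the proof of Theorem \ref{DISP}}
We turn these $L^2$ bounds into pointwise ones with a variant of the usual inequality $\|f\|_{L^\infty}^2\le\|f\|\|f'\|$.

\begin{lemm}\label{GN}
For every Schwartz function $w$, we have $\|Pw\|_{L^\infty}^2\les\|w\|\big(\hbar^{-1}\|Zw\|+\|w\|\big)$.
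\end{lemm}

\begin{proof}
Let $\pm$ be the sign of $\xi$ on the support of $\beta$. Since $m$ is real, any $f$ satisfies $\big|\partial_x|f|^2\big|\le2|f|\,|(D\mp\frac49m^2)f|$. Also $a'(\xi)^2=\frac94|\xi|+O(1)$. Taking $f=Pw$, we get
$$
\|Pw\|_{L^\infty}^2\les\|w\|\big(\|(\Lambda^2-m^2)Pw\|+\|w\|\big).
$$
Now
$$
(\Lambda^2-m^2)P=(\Lambda+m)PZ+[\Lambda P,m]+m[P,m].
$$
The operator $(\Lambda+m)P$ has norm $O(\hbar^{-1})$ on $L^2$. The last two terms have norm $O(\hbar)$, by Lemma~\ref{comm} with $\nu=0$ applied to $\lambda^{1/2}\Lambda P$ and $\lambda P$.
\end{proof}

We work at time $\tau$. Fix $x_0\in\xR$, and set $\rho=\ell+|x_0-X(\tau)|$ and $\theta(x)=\varphi(4(x-x_0)/\rho)$. On the support of $\theta$ we have $\ell+|Y|\ge\rho/2$, and $\|\widehat{\theta'}\|_{L^1}\les1/\rho$. Proposition~\ref{moments} and Lemmas~\ref{comm} and~\ref{negative} give
$$
\|\theta u\|\les\ell^2/\rho^2,\qquad \|Z\theta u\|\le\|\theta Zu\|+\|[\Lambda,\theta]u\|\les\hbar/\rho .
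$$
Since $\ell^2\le\rho$, Lemma~\ref{GN} yields $|P(\theta u)(x_0)|\les\ell\rho^{-3/2}$. The convolution kernel of $P$ is $O(\lambda^{-1}|x|^{-2})$, and $1-\theta$ vanishes for $|x-x_0|\le\rho/4$. By the Cauchy-Schwarz inequality, $|P((1-\theta)u)(x_0)|\les\lambda^{-1}\rho^{-3/2}\le\ell\rho^{-3/2}$. We have proved that
$$
|PS(\tau,0)w_n(x_0)|\les\ell^{-1/2}\Big(1+\frac{|x_0-X_n(\tau)|}\ell\Big)^{-3/2}.
$$
By Lemma~\ref{separ}, the sum of the right-hand sides over $n$ is $O(\ell^{-1/2})$. In view of \eqref{split}, we get $|PS(\tau,0)P\delta_y(x_0)|\les\ell^{-1}$, uniformly in $x_0$ and $y$. This proves Theorem~\ref{DISP}. \qed

\subsection{The $TT^*$ argument and the summation in time}\label{glue}
We return to the function $v$ of \eqref{defv}.

\begin{coro}\label{strv}
We have $v\in L^4B^{-\mu}_{\infty,2}$ for every $\mu>13/56$. If $s>4$, this holds with $\mu=1/8$.
\end{coro}

\begin{proof}
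Let $\lambda=2^j\ge2$, with parameters as in \eqref{cases}. By Lemma~\ref{smooth}, Theorem~\ref{DISP} applies to $W_j$ with constants independent of $j$. Divide $I$ into $O(K^{1/2})$ intervals $I'$, of length comparable to $K^{-1/2}$ and at most $\delta K^{-1/2}$.

For $t_0\in I'$, the product of the map $w\mapsto PS(\cdot,t_0)w$ with its adjoint has kernel $PS(t,t')P$. Theorem~\ref{DISP} and the Hardy-Littlewood-Sobolev inequality therefore give
$$
\|PS(\cdot,t_0)w\|_{L^4(I',L^\infty)}\les\lambda^{1/8}\|w\| .
$$
We have $v_j=P_+v_j+P_-v_j$ for two operators $P_\pm$ of the above type. Using Duhamel's formula from $t_0$, and then averaging in $t_0\in I'$, we obtain
$$
\|v_j\|_{L^4(I',L^\infty)}\les\lambda^{1/8}\Big(\frac1{|I'|}\int_{I'}\|v_j\|\,dt+\int_{I'}\|L_{W_j}v_j\|\,dt\Big)\les\frac{\lambda^{1/8}}{|I'|}\int_{I'}\eps_j\,dt .
$$
In case (A) we use $\eps_j\les1$ and add the fourth powers. This gives $\|v_j\|_{L^4L^\infty}\les(\lambda K)^{1/8}=\lambda^{13/56}$. In case (B) the number of intervals is bounded, so $2^{-j/8}\|v_j\|_{L^4L^\infty}\les\|\eps_j\|_{L^2(I)}$, which is square summable. Since $\Delta_0v$ is bounded, Minkowski's inequality concludes the proof in both cases.
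\end{proof}

\section{Back to estimates for $(\eta,\psi)$}

\begin{prop}\label{pstrong}
Assume either that $s>5/2$ and $13/56<\mu<1$, or that $s>4$ and $\mu=1/8$. Then every solution of regularity $s$ satisfies
$$
(\eta,\psi)\in L^4\big(I,B^{s+\mez-\mu}_{\infty,2}\times B^{s-\mu}_{\infty,2}\big).
$$
\end{prop}

\begin{proof}
\emph{Step 1.} The operator $\cC$ is bounded on $L^\infty$, and $\cC\partial_xw=J^{-1/2}\partial_x(w\circ\chi)$ with $J^{-1/2}$ Lipschitz. For $j\ge1$ we can write $\Delta_jv=\partial_xw$ with $\|w\|_{L^\infty}\les2^{-j}\|\Delta_jv\|_{L^\infty}$. It follows that, for all $j,k\ge0$,
$$
\|\Delta_k\cC\Delta_jv\|_{L^\infty}\les\min(1,2^{k-j})\|\Delta_jv\|_{L^\infty}.
$$
By Young's inequality, $\cC$ is bounded on $B^{-\mu}_{\infty,2}$ for $0<\mu<1$. Corollary~\ref{strv} thus gives $T_b\Phi=\cC v\in L^4B^{-\mu}_{\infty,2}$.

\emph{Step 2.} By (P1) and (P2) with $\rho=1$,
\begin{gather*}
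\Phi-T_{1/b}T_b\Phi\in L^\infty H^{s+1},\qquad \eta-T_{|\xi|^{-1/2}/\fp_1}\operatorname{Re}\Phi\in L^\infty H^{s+\frac32},\\
U-T_{1/\fq}\operatorname{Im}\Phi\in L^\infty H^{s+1},\qquad \psi-U\in L^\infty H^{s+\mez}.
\end{gather*}
Recall that $H^{\nu+1/2}\subset B^\nu_{\infty,2}$. Using (P1) in Besov spaces, we get first $\Phi\in L^4B^{s-\mu}_{\infty,2}$, and then the claims on $\eta$ and $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take $13/56<\mu<1/4$ in Proposition~\ref{pstrong}, and use the embedding $B^{\nu+\eps}_{\infty,2}\subset W^{\nu,\infty}$, valid for $\nu\ge0$ and $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:classic}]
The case $q=2$ is the hypothesis. For $2<q<\infty$ we have $B^\nu_{q,2}\subset W^{\nu,q}$. H\"older's inequality, in $x$ and then in the dyadic index, gives
$$
\|\psi\|_{W^{s-\frac18+\frac1{4q},q}}\les\|\psi\|_{B^{s-1/8}_{\infty,2}}^{1-2/q}\,\|\psi\|_{H^s}^{2/q}.
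$$
Since $p(1-2/q)=4$, the right-hand side belongs to $L^p(I)$ by Proposition~\ref{pstrong}. The same argument applies to $\eta$, with $s+\mez$ in place of $s$.
\end{proof}

\section{Appendix}

We prove Lemma~\ref{kernel}. Time is fixed. Recall that $\chi'=J\ge1$ and $J\in W^{\varrho,\infty}$ with $3/2<\varrho<2$. The integral $\int(1+i\xi z-e^{i\xi z})|z|^{-5/2}dz$ is a positive multiple of $|\xi|^{3/2}$. So there is a constant $C_*$ such that, for compactly supported $f\in W^{\varrho,\infty}$,
$$
|D|^{3/2}f(x)=C_*\int\frac{f(x)+f'(x)z-f(x+z)}{|z|^{5/2}}\,dz,
$$
and the integral converges absolutely. Suppose that $\eps_\pm=b_1\eps\pm b_2\eps^2+O(\eps^{1+\varrho})$ as $\eps\to0^+$, with $b_1>0$. Because $\varrho>3/2$, we have
$$
\eps_+^{-3/2}+\eps_-^{-3/2}=2(b_1\eps)^{-3/2}+o(1),\qquad \eps_+^{-1/2}-\eps_-^{-1/2}=o(1).
$$
Integrating the first two terms explicitly outside $[-\eps_-,\eps_+]$, we deduce that
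\begin{equation}\label{fp}
|D|^{3/2}f(x)=C_*\lim_{\eps\to0}\Big(\frac43(b_1\eps)^{-3/2}f(x)-\int_{z\notin[-\eps_-,\eps_+]}\frac{f(x+z)}{|z|^{5/2}}\,dz\Big).
\end{equation}

Let $w\in C_0^\infty(\xR)$ and $F=\cC w$. We apply \eqref{fp} twice. First we take $f=w$ at the point $\chi(x)$, with $\eps_\pm=|\chi(x\pm\eps)-\chi(x)|$ and $b_1=J(x)$, and we substitute $z=\chi(y)-\chi(x)$. Then we take $f=c^{1/2}F$ at the point $x$, with $\eps_\pm=\eps$. We find that $\cC|D|^{3/2}w(x)$ and $c^{1/2}|D|^{3/2}c^{1/2}F(x)$ are both of the form
$$
C_*\lim_{\eps\to0}\Big(\frac43(J(x)\eps)^{-3/2}F(x)-\int_{|y-x|>\eps}\frac{\sqrt{J(x)J(y)}}{N(x,y)^{5/2}}\,\frac{F(y)}{|x-y|^{5/2}}\,dy\Big),
$$
where $N$ is, respectively,
$$
N_1(x,y)=\frac1{y-x}\int_x^yJ(z)\,dz\qquad\text{and}\qquad N_2(x,y)=\sqrt{J(x)J(y)} .
$$
Both means lie between $1$ and $\|J\|_{L^\infty}$. By Taylor's formula at the midpoint, both equal $J(\frac{x+y}2)+O(|x-y|^\varrho)$. The difference of the two expressions is therefore an integral operator acting on $F$, with kernel
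$$
O\big(\min(|x-y|^{\varrho-5/2},|x-y|^{-5/2})\big).
$$
This is an integrable function of $x-y$, and $\|F\|=\|w\|$. The lemma follows from Young's inequality. \qed

\end{document}
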